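# Fibrant profinite $G$-spaces: a horn criterion and an explicit genuine fibrant replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a profinite group. We characterize the fibrant profinite $G$-spaces by a continuous Kan condition. For trivial $G$, it says that a metrizable profinite space is fibrant in Quick's model structure exactly when its horn maps are open surjections. We use the criterion to construct an explicit fibrant replacement that is correct on the fixed points of all closed subgroups at once, and an explicit factorization of every map. This strengthens Quick's replacement theorem. It also repairs it, since Quick's functor does not always have fibrant values. Finally, we determine which profinite $G$-spaces are inverse limits of degreewise finite equivariant Kan complexes.

## 1. Introduction

Throughout, $G$ is a profinite group and its subgroups are closed. A *profinite space* is a simplicial profinite set, and $\hat{\mathcal S}_G$ is the category of profinite spaces with continuous $G$-action. "Metrizable" is meant degreewise.

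A map of profinite spaces is a *weak equivalence* if it induces isomorphisms on profinite $\pi_0$, on profinite fundamental groups, and on continuous cohomology with finite local coefficients. It is an *abstract equivalence* if it is a weak homotopy equivalence of underlying simplicial sets. The word "Kan" always refers to underlying simplicial sets.

### 1.1. Previous results

Following Morel's pro-$p$ theory [Mo], Quick [Q1, Q2] constructed a model structure on profinite spaces with these weak equivalences and with the monomorphisms as cofibrations. He also constructed one on $\hat{\mathcal S}_G$, whose weak equivalences and fibrations are the underlying ones.

For degreewise finite $X$, let $\hat\Gamma X$ be the degreewise profinite completion of the Dwyer–Kan loop groupoid, and put $QX=\bar W\hat\Gamma X$. In general put
$$QX=\lim_{\rho\in\mathcal R(X)}Q(X/\rho),$$
where $\mathcal R(X)$ is the poset of $G$-invariant open simplicial equivalence relations on $X$. The main theorem of [Q3] (Theorems 3.11 and 4.12 of the arXiv version), which builds on Quillen [Qu] and Rector [Re], asserts that $X\to QX$ is an underlying weak equivalence with fibrant target. The fibrancy assertion fails in general.

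**Example 1.1.** Let $S=\mathbb N\cup\{\infty\}$ be the convergent sequence, and let $X=S\vee_\infty S^1$ with trivial action. The quotients $\{0,\dots,k-1\}\sqcup S^1$ are cofinal, so $QX=S\vee_\infty B\hat{\mathbb Z}$. The inclusion
$$S\times\{0\}\ \cup\ \{\infty\}\times\Delta^1\longrightarrow S\times\Delta^1$$
is a trivial cofibration. Map its source to $QX$ by the identity of $S$ and the generating loop. An extension would give a continuous family of edges that is degenerate at every $k\in\mathbb N$ and nondegenerate at $\infty$. This is impossible, since the degenerate edges form a closed set. So $QX$ is not fibrant.

The closest later results are the following.

* Barnea, Harpaz and Horel [BHH] identified the $\infty$-category presented by Quick's model structure.
* Blom and Moerdijk [BM1] gave a general construction of model structures on pro-categories, with factorizations from the cosmall object argument. For finite $G$, they reconstructed Quick's equivariant structure and described its fibrations between degreewise finite coskeletal objects [BM2].
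* In proving a conjecture of Clausen [C1, Conjecture 5.17], Kaminski [K, Theorem 3.19] showed that a *groupoid* in metrizable profinite sets with open source and target maps realizes to a profinite homotopy type. For connected condensed homotopy types with profinite homotopy groups, see [C2, §3].

I know of no earlier intrinsic description of all fibrant objects, even for $G=1$, and of no explicit replacement that controls fixed points.

### 1.2. New results

Call $f$ a *genuine equivalence* if $f^H$ is a weak equivalence for every closed $H\le G$. A *genuine fibration* is a map with the right lifting property against all monomorphisms that are genuine equivalences. For $G=1$ these are Quick's notions. Using the Bousfield–Kan homotopy limit, define
$$\mathbf RX=\operatorname*{holim}_{\rho\in\mathcal R(X)}\ \bar W\hat\Gamma(X/\rho).$$

**Theorem A.** *Let $G$ be any profinite group and $X$ any profinite $G$-space.*

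1. *The natural map $X\to\mathbf RX$ is a monomorphism and a genuine equivalence, and $\mathbf RX$ is genuinely fibrant. In particular, for every closed $H\le G$, the map $X^H\to(\mathbf RX)^H$ is a trivial cofibration into a fibrant profinite space.*
2. *Every map $X\to Y$ factors functorially as*
$$X\longrightarrow \mathbf RX\times_{\mathbf RY}(\mathbf RY)^{\Delta^1}\times_{\mathbf RY}Y\longrightarrow Y,$$
*where the first map is a monomorphism and a genuine equivalence, and the second is a genuine fibration.*
3. *Quick's map $X\to QX$ is always a genuine equivalence. If $X$ is degreewise finite, then $QX$ is genuinely fibrant and $(QX)^H=Q(X^H)$ for all $H$.*

The case $H=1$ of (1) is the corrected form of Quick's theorem.

The main tool is a description of fibrancy. For a finite simplicial set $K$, write $X(K)=\operatorname{Hom}(K,X)$, a profinite $G$-set. The *horn maps* of $f:X\to Y$ are
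$$X_n\to X(\Lambda^n_k)\times_{Y(\Lambda^n_k)}Y_n\qquad(n\ge1,\ 0\le k\le n).$$
The horn maps of $X$ are those of $X\to *$.

Call a map of profinite $G$-sets *soft* if it has the right lifting property against all injections of profinite $G$-sets. Let $\operatorname{Sub}(G)=\lim_U\operatorname{Sub}(G/U)$ be the profinite set of closed subgroups, and put
$$\Phi E=\{(H,e)\in\operatorname{Sub}(G)\times E: e\in E^H\}.$$
Call $E\to B$ *$\Phi$-open* if $\Phi E\to\Phi B$ is an open surjection.

**Theorem B.** *Let $Y$ be genuinely fibrant, for example a point. A map $f:X\to Y$ is a genuine fibration if and only if its horn maps are soft. If $X$ is metrizable, this holds if and only if its horn maps are $\Phi$-open.*

*In particular, a metrizable profinite space is fibrant in Quick's model structure if and only if all maps $X_n\to X(\Lambda^n_k)$ are open surjections.*

If a profinite space is Kan, its ordinary homotopy sets $\pi_0X$ and $\pi_n(X,x)$ carry compact Hausdorff quotient topologies (§3). Call it *tame* if it is Kan and these are all totally disconnected.

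**Theorem C.** *A profinite $G$-space $X$ is isomorphic to a cofiltered limit of degreewise finite coskeletal $G$-spaces with Kan fixed point sets if and only if every $X^H$ is tame. This holds whenever all $X^H$ have open surjective horn maps.*

Theorems B and C extend Kaminski's groupoid theorem to all dimensions (Remark 4.5).

## 2. The genuine model structure

An object of $\hat{\mathcal S}_G$ is *lean* if it is degreewise finite and $N$-coskeletal for some $N$. The group $G$ then acts through a finite quotient. The category $\hat{\mathcal S}_G$ is the pro-category of lean objects, by [RZ, Lemma 5.6.4] and [BM1, §2.2]. Thus every object and every map is a cofiltered limit of lean ones. For lean $L$ and any cofiltered system,
$$\operatorname{Map}_G(\lim X_i,L)=\operatorname{colim}\operatorname{Map}_G(X_i,L).\tag{1}$$

Let $\mathbf T$ consist of the lean objects whose fixed point sets are all Kan. A *basic (trivial) fibration* is a map in $\mathbf T$ that is a (trivial) Kan fibration on all fixed point sets. A *$\mathbf T$-equivalence* is a map $f$ such that $\operatorname{Map}_G(f,T)$ is a weak homotopy equivalence for all $T\in\mathbf T$. By (1), $\mathbf T$-equivalences are closed under cofiltered limits.

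**Proposition 2.1.** *There is a simplicial model structure on $\hat{\mathcal S}_G$, fibrantly generated by the basic fibrations and basic trivial fibrations. Its weak equivalences are the $\mathbf T$-equivalences and its cofibrations are the monomorphisms. For $G=1$ it is Quick's.*

*Proof.* Lean objects are closed under finite limits and finite cotensors. By [BM1, §5], a simplicial model structure with these generators and weak equivalences exists if the following hold.

* Each $T\to *$ with $T\in\mathbf T$ is a basic fibration.
* The pullback-power axiom holds within $\mathbf T$ for inclusions of finite simplicial sets.
* A basic fibration is trivial exactly when it is a $\mathbf T$-equivalence.
* Maps from lean objects lift along basic trivial fibrations.

All four follow from the usual fixed point model structure on simplicial sets with an action of a finite quotient of $G$. The comparison with Quick's structure is in [BM1, §6].

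A monomorphism $A\to B=\lim B_i$, with $B_i$ lean, is the limit of the inclusions $\operatorname{im}(A\to B_i)\subset B_i$. By (1), a lifting problem against a basic trivial fibration descends to one of these inclusions, where it is solvable. So monomorphisms are cofibrations.

Conversely, let $F$ be a finite continuous $G$-set with a fixed point. Define a lean object $C_n(F)$ by
$$\operatorname{Hom}_G(X,C_n(F))=\operatorname{Hom}_G(X_n,F).$$
Then $C_n(F)\to *$ is a basic trivial fibration. So if $A\to B$ is a cofibration, every equivariant map $A_n\to F$ extends to $B_n$. Such maps separate the points of $A_n$, so $A\to B$ is injective. ∎

Every fibration is therefore a retract of the limit of a transfinite tower of pullbacks of basic fibrations. It follows that the fixed point functors $(-)^H$ preserve fibrations. So does inflation along a quotient $G\to\bar G$.

**Proposition 2.2.** *The $\mathbf T$-equivalences are exactly the genuine equivalences.*

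*Proof.* Let $f:X\to Y$ be a $\mathbf T$-equivalence. We have $X^H=\lim_U(X/U)^{HU/U}$, where $U$ runs over the open normal subgroups. So it suffices to show that $(f/U)^L$ is a weak equivalence for each $L\le G/U$.

Let $K$ be a lean Kan complex with trivial $L$-action. For $n=0,1,\dots$ in turn, and for each proper subgroup $L'<L$, attach a cell $L/L'\times\Delta^n$ along every $L'$-fixed map from $\partial\Delta^n$ to the preceding stage. Then take a high coskeleton. The result is a lean $L$-space $T$ with $T^L=K$, and $T^{L'}$ is a contractible Kan complex for each $L'<L$.

For any simplicial $L$-set $Z$, the restriction
$$\operatorname{Map}_L(Z,T)\to\operatorname{Map}(Z^L,K)$$
is a trivial Kan fibration, because the cells outside $Z^L$ have proper isotropy. By (1) the same holds for profinite $Z$. Finally,
$$\operatorname{Map}_L(X/U,T)=\operatorname{Map}_G(X,\operatorname{Coind}_L^{G/U}T),$$
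and the coinduced object lies in $\mathbf T$. Hence $\operatorname{Map}((f/U)^L,K)$ is a weak homotopy equivalence, as required.

Conversely, let $f$ be a genuine equivalence. We use a profinite form of Elmendorf's bar construction [E]. For finite $G$, let $N_n^G$ be the set of strings of $G$-maps $G/H_0\to\dots\to G/H_n$, and put
$$B_n^GX=\coprod_{N_n^G}G/H_0\times X^{H_n}.$$
The augmentation $\operatorname{diag}B^G_\bullet X\to X$ is an abstract equivalence on all fixed point sets. It is therefore a $\mathbf T$-equivalence for degreewise finite $X$, and it remains one after inflation.

For profinite $G$, put $B_nX=\lim_UB_n^{G/U}(X/U)$. Write $X=\lim X_i$ with $X_i$ lean. Then $\operatorname{diag}B_\bullet X\to X$ is the cofiltered limit of the augmentations for the $G/U$-spaces $X_i/U$, so it is a $\mathbf T$-equivalence.

Latching maps are monomorphisms, so all simplicial objects of $\hat{\mathcal S}_G$ are Reedy cofibrant. Their realization is the diagonal. It thus suffices to show that each $B_nf$ is a $\mathbf T$-equivalence.

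The map $B_nf$ lies over the profinite set $N=\lim_U N_n^{G/U}$, on which $G$ acts trivially. Its fibres have the form $G/H_0\times f^{H_n}$ with $H_0,H_n$ closed. These are $\mathbf T$-equivalences, because
$$\operatorname{Map}_G(G/H_0\times Z,T)=\operatorname{Map}(Z,T^{H_0}).$$

A map of Kan complexes is a weak homotopy equivalence if and only if every lifting problem against $\partial\Delta^k\subset\Delta^k$ is solvable up to homotopy relative to $\partial\Delta^k$. Consider such a problem for $\operatorname{Map}_G(B_nf,T)$. It is solvable over each point of $N$. By (1), the solution and the homotopy extend over a clopen neighbourhood of that point. These local solutions can be combined over a finite clopen partition of $N$. ∎

From now on, "fibration" and "fibrant" refer to this model structure. They agree with the genuine notions of §1.2.

**Proposition 2.3.** *This model structure is right proper.*

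*Proof.* By taking fixed points we may assume $G=1$. Consider the maps $E\to B$ for which $-\times_BE$ preserves weak equivalences over $B$. This class is closed under pullback, composition, limits of towers and retracts. So it suffices to show that it contains each basic fibration $E\to B$.

Let $K$ be a lean Kan complex. Define a simplicial set $\Pi$ over $B$ by
$$\operatorname{Hom}_{/B}(Y,\Pi)=\operatorname{Hom}(Y\times_BE,K).$$
It is degreewise finite, and it is $N$-coskeletal if $B$ and $K$ are. The map $\Pi\to B$ is a Kan fibration, since pullback along a Kan fibration preserves anodyne maps. So $\Pi\in\mathbf T$.

By (1), for a profinite space $Y$ over $B$, the space $\operatorname{Map}(Y\times_BE,K)$ is a fibre of the Kan fibration $\operatorname{Map}(Y,\Pi)\to\operatorname{Map}(Y,B)$. It is therefore invariant under weak equivalences over $B$. ∎

## 3. Tame spaces and the proof of Theorem C

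The functor $\Phi$ preserves pullbacks and cofiltered limits. The *matching maps* of $f:X\to Y$ are
$$X_n\to M_n(f):=X(\partial\Delta^n)\times_{Y(\partial\Delta^n)}Y_n\qquad(n\ge0).$$
Call $f$ a *hypercover* if every $f^H$ is a trivial Kan fibration. Equivalently, $\Phi$ takes the matching maps to surjections.

**Lemma 3.1.** *Let the hypercover $f$ be a cofiltered limit of maps $f_i:X_i\to Y_i$ of lean objects. For each $i$ there is an arrow $i_0\to i$ such that $f_{i_0}\to f_i$ factors through a hypercover $W\to Y_{i_0}$ with $W$ degreewise finite.*

*Proof.* Fix $i$ and $n$. For $i'\to i$, consider the pairs $(H,m)\in\Phi M_n(f_{i'})$ such that the image of $m$ in $M_n(f_i)$ has no lift to $(X_i)_n^H$. These form compact sets whose inverse limit is empty. So one of them is empty.

Choose $N$ with $X_i$ and $Y_i$ both $N$-coskeletal. Working backwards, choose $i_0\to\dots\to i_{N+1}=i$ such that each $i_n\to i_{n+1}$ has the lifting property just described in degree $n$.

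Put $W^{-1}=X_{i_0}$. Obtain $W^n\to Y_{i_0}$ from $W^{n-1}$ by attaching $M\times\Delta^n$ along $M\times\partial\Delta^n$, where $M$ is the finite $G$-set $M_n(W^{n-1}\to Y_{i_0})$. Then $W=\bigcup W^n$ is degreewise finite. The matching maps of $W\to Y_{i_0}$ have equivariant sections, so it is a hypercover.

Suppose $n\le N$ and we have a map $W^{n-1}\to X_{i_n}$ under $X_{i_0}$ that covers $Y_{i_0}\to Y_{i_n}$. Choosing lifts one orbit of $M$ at a time extends its composite into $X_{i_{n+1}}$ over $W^n$. We arrive at a map $W^N\to X_i$. By coskeletality it extends uniquely to $W$, compatibly with the maps to $Y_i$. ∎

**Corollary 3.2.** *An abstract equivalence $X\to Z$ between Kan profinite spaces is a weak equivalence.*

*Proof.* Here $G=1$. Let $f$ be a hypercover and $K$ a lean Kan complex. Then $\operatorname{Map}(f,K)=\operatorname{colim}\operatorname{Map}(f_i,K)$. By Lemma 3.1, each term maps to a later one through a weak homotopy equivalence. So the colimit is a weak homotopy equivalence, and $f$ is a weak equivalence.

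In general, $X\to Z$ factors through $P=X\times_ZZ^{\Delta^1}$ by a section of the projection $P\to X$. This projection and the endpoint map $P\to Z$ are both hypercovers. ∎

### Topologies on homotopy groups

Let $X\subset Z$ be Kan profinite spaces with a base vertex in $X$, and let $(K,L)$ be a finite pointed simplicial pair. The pointed mapping space from $(K,L)$ to $(Z,X)$ is a Kan profinite space $W$. The homotopy relation is the image of $W_1\to W_0\times W_0$, so it is closed. Hence the set of homotopy classes is compact Hausdorff in the quotient topology. The same applies to $\pi_0X$.

Maps of finite pairs induce continuous maps, and wedges give products. Weak homotopy equivalences of finite pairs induce continuous bijections, hence homeomorphisms. By simplicial approximation, it follows that the group laws, the actions of $\pi_1$, and the maps in the long exact sequence of $(Z,X)$ are continuous. In this section, $\pi_n$ denotes these ordinary homotopy sets.

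**Lemma 3.3.** *A profinite space $X$ is tame if (a) its horn maps are open surjections, or (b) it is a cofiltered limit of degreewise finite Kan complexes $T_i$.*

*Proof.* (a) Let $W$ be $X$ or the pointed mapping space from $K=\Delta^n/\partial\Delta^n$ to $X$. The inclusion of $K\times\{1\}\cup *\times\Delta^1$ in $K\times\Delta^1$ is a finite composite of pushouts of horn inclusions. So in both cases $d_0:W_1\to W_0$ is open.

The saturation $d_0(d_1^{-1}V)$ of an open set $V\subset W_0$ is therefore open. Thus $W_0\to\pi_0W$ is both open and closed, and the images of clopen sets form a clopen basis of $\pi_0W$.

(b) A cofiltered limit of nonempty finite sets is nonempty. Applied to horn fillers, this shows that $X$ is Kan. Applied to homotopies, it shows that the continuous map $\pi_nX\to\lim\pi_nT_i$ is injective. ∎

**Proposition 3.4.** *If an inclusion $X\subset Z$ of tame profinite spaces is a weak equivalence, then it is an abstract equivalence.*

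*Proof.* By tameness, $\pi_0$ agrees with the profinite $\pi_0$, so $\pi_0X=\pi_0Z$. The inclusion remains a weak equivalence over each clopen subset of $\pi_0Z$. Passing to the limit, it remains one over each point. We may therefore assume that $X$ and $Z$ are connected.

We use Eilenberg subcomplexes (cf. [Ma, §8]). For an $(n-1)$-connected Kan pair $(Z,A)$, let $E_n(Z,A)\subset Z$ consist of the simplices whose $(n-1)$-skeleton lies in $A$. It is Kan: fill horns of dimension at most $n$ in $A$, and the others in $Z$. Deforming the $(n-1)$-skeleton of $Z$ into $A$ shows that it is an abstract deformation retract of $Z$. It is closed if $A$ is, so its inclusion is then a weak equivalence by Corollary 3.2.

Replacing $X,Z$ by $E_1(X,x),E_1(Z,x)$, we may assume that both have one vertex. For a finite group $F$, continuous $F$-valued $1$-cocycles on $X$ are then the same as continuous homomorphisms $\pi_1X\to F$. As $\pi_1X$ is profinite, it is the profinite fundamental group of $X$. The same holds for $Z$, so $\pi_1X=\pi_1Z=:\pi$.

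Suppose that $n\ge2$ is least with $M=\pi_n(Z,X)\ne0$. The group $M$ is abelian; for $n=2$ it is a quotient of $\pi_2Z$. It is a compact extension of a closed subgroup of $\pi_{n-1}X$ by a Hausdorff quotient of $\pi_nZ$. So it is a profinite $\pi$-module, and it has a nonzero finite continuous quotient module $\phi:M\to A$.

Put $Z'=E_n(Z,X)$. Then $X\to Z'$ is a weak equivalence. Continuous cochains extend from closed subsets, so the long exact sequence gives $H^n_{\rm cts}(Z',X;A)=0$.

Each $z\in Z'_n$ determines a class $[z]\in M$. The function $z\mapsto\phi[z]$ is continuous and vanishes on $X_n$. By the homotopy addition theorem it is a cocycle with local coefficients. There are no nonzero relative $(n-1)$-cochains, since $Z'_{n-1}=X_{n-1}$. So this cocycle is zero. But every element of $M$ has the form $[z]$, a contradiction. ∎

**Proof of Theorem C.** Necessity and the last sentence follow from Lemma 3.3.

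Let $\mathcal K$ be the class of cofiltered limits of objects of $\mathbf T$. An object $X$ lies in $\mathcal K$ if and only if every map from $X$ to a lean object factors through an object of $\mathbf T$. One direction is (1). For the other, the condition makes the objects of $\mathbf T$ under $X$ a cofiltered, coinitial subcategory of the lean objects under $X$.

Hence $\mathcal K$ is closed under retracts and cofiltered limits. Suppose $Y=\lim Y_i$ with $Y_i\in\mathbf T$, that $E\to B$ is a basic fibration, and that $Y\to B$ is a map. After reindexing, $Y\times_BE=\lim(Y_i\times_BE)$, which lies in $\mathcal K$. So every fibrant object lies in $\mathcal K$.

Now suppose that all $X^H$ are tame. Choose a trivial cofibration $X\to Z$ with $Z$ fibrant. By Lemma 3.3(b) and Proposition 3.4, it is an abstract equivalence on all fixed point sets. So $P=X\times_ZZ^{\Delta^1}\to Z$ is a hypercover. As $X$ is a retract of $P$, it suffices to show that $P\in\mathcal K$.

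Let $P\to L$ be a map to a lean object. By Lemma 3.1 there is a map from $P\to Z$ to a hypercover $W\to Z'$, with $Z'$ lean and $W$ degreewise finite, such that $P\to L$ factors through $W$. Factor $Z\to Z'$ through some $T\in\mathbf T$. Then $P\to L$ factors through $W\times_{Z'}T$, which has Kan fixed point sets. For large $N$ it therefore factors through $\operatorname{cosk}_N(W\times_{Z'}T)\in\mathbf T$. ∎

## 4. The horn criterion

Soft maps and $\Phi$-open maps are each stable under pullback, composition, and retracts over the base. A $\Phi$-open map is an open surjection on $H$-fixed points for every $H$. The next lemma is an equivariant form of Michael's zero-dimensional selection theorem [Mi].

**Lemma 4.1.** *A soft map $f:E\to B$ is $\Phi$-open. The converse holds if $E$ is metrizable.*

*Proof.* Let $D$ be a product of finite $G$-sets, each with a fixed point. Then $D\to *$ is $\Phi$-open. Indeed, finitely many prescribed coordinates extend to an $H$-fixed point exactly when $H$ fixes them, and this is a clopen condition on $H$. Every $E$ embeds in such a $D$. If $f$ is soft, $E$ is a retract of $B\times D$ over $B$, so $f$ is $\Phi$-open.

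For the converse, pull back along a given lifting problem. We must extend an equivariant section $s$ from a closed invariant subset $A\subset B$ to all of $B$. There are equivariant maps $u_k:E\to F_k$ ($k\ge1$) to finite $G$-sets that separate the points of each fibre of $f$.

We construct clopen invariant subsets $E=E^0\supset E^1\supset\cdots$ containing $s(A)$, such that $\Phi E^k\to\Phi B$ is onto and $u_k$ is constant on each fibre of $E^k\to B$. Then $\bigcap E^k\to B$ is a continuous bijection, and its inverse is the required section.

Suppose $E^{k-1}$ is given, and let $b\in B$. If $b\notin A$, choose a point of $E^{k-1}$ over $b$ that is fixed by the stabilizer $G_b$. This extends $s$ over $A\cup Gb$. In either case, $u_ks$ extends to an equivariant map $t:V\to F_k$ on a clopen invariant neighbourhood $V$ of $A\cup Gb$. Put
$$E'=\{e\in E^{k-1}: f(e)\in V,\ u_k(e)=t(f(e))\}.$$

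The image of $\Phi E'$ in $\Phi B$ is open and contains every pair $(H,b')\in\Phi B$ with $b'\in A\cup Gb$. Its compact complement projects to a closed subset of $B$ that misses $A\cup Gb$. After shrinking $V$, the map $\Phi E'\to\Phi V$ is therefore onto. Finitely many such $V$ cover $B$. Make them disjoint, and let $E^k$ be the union of the corresponding restrictions of the sets $E'$. ∎

**Lemma 4.2.** *Let $f:X\to Y$ be a map in $\hat{\mathcal S}_G$.*

1. *If $f$ is a fibration, its horn maps are soft.*
2. *If its matching maps are soft, $f$ is a trivial fibration.*
3. *If $f$ is a hypercover with $\Phi$-open horn maps, its matching maps are $\Phi$-open.*

*Proof.* (1) For profinite $G$-sets $A\subset B$, the inclusion $A\times\Delta^n\cup B\times\Lambda^n_k\to B\times\Delta^n$ is a trivial cofibration. Now use adjunction.

(2) Construct a lift against a monomorphism $A\to B$ by induction on the degree. In degree $n$, the lift is already prescribed on the closed invariant set $A_n\cup\bigcup_is_iB_{n-1}$. It is continuous on each of these finitely many closed pieces. Softness extends it to $B_n$.

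(3) Let $X_{n+1}\to N$ be the horn map for $\Lambda_0^{n+1}$. Restriction to the zeroth face gives a cartesian square
$$\begin{array}{ccc}M_{n+1}(f)&\longrightarrow&X_n\\ \downarrow&&\downarrow\\ N&\longrightarrow&M_n(f).\end{array}$$
Apply $\Phi$ throughout. The composite $X_{n+1}\to M_{n+1}(f)\to N$ is open and its first map is onto. So the left vertical map is open.

The bottom map is onto, because the surjection $X_{n+1}\xrightarrow{d_0}X_n\to M_n(f)$ factors through it. By compactness it is a quotient map. Take an open subset of the upper right corner. Its image in the lower right corner has open preimage in the lower left, and is therefore open. ∎

**Proposition 4.3.** *Let $X$ and $Y$ be metrizable. If $Y$ and $f:X\to Y$ both have $\Phi$-open horn maps, then $f$ is a fibration.*

*Proof.* The group $G$ acts on $X$ and $Y$ through a metrizable quotient $\bar G$. There are countably many basic fibrations for $\bar G$ up to isomorphism. A metrizable object has only countably many maps to a given lean object. So the cosmall object argument of length $\omega$ in $\hat{\mathcal S}_{\bar G}$ gives a factorization
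$$X\xrightarrow{\,j\,}Z\xrightarrow{\,q\,}Y$$
with $j$ a trivial cofibration, $q$ a fibration, and $Z$ metrizable. These properties persist in $\hat{\mathcal S}_G$, by §2.

All $X^H$ and $Z^H$ have open surjective horn maps. By Lemma 3.3 and Proposition 3.4, each $j^H$ is an abstract equivalence.

Let $P=X\times_ZZ^{\Delta^1}\times_{Y^{\Delta^1}}Y$ be the space of paths in the fibres of $q$ that start in $X$. Let $c:X\to P$ be the inclusion of constant paths, and let $e:P\to Z$ be the endpoint map. Then $e$ is the composite $P\to X\times_YZ\to Z$ of a fibration and a pullback of $f$. So it has $\Phi$-open horn maps. Each $c^H$ is an abstract equivalence and $ec=j$, so $e$ is a hypercover.

Since $P$ is metrizable, Lemmas 4.1 and 4.2 show that $e$ is a trivial fibration. Choose $\sigma:Z\to P$ with $\sigma j=c$ and $e\sigma=1$. Its composite $r:Z\to P\to X$ satisfies $rj=1$ and $fr=q$. Thus $f$ is a retract of $q$. ∎

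To remove metrizability, we adapt Haydon's method of admissible sets of coordinates [Ha].

**Proposition 4.4.** *If $X$ has soft horn maps, then $X$ is fibrant.*

*Proof.* We may assume $X\ne\emptyset$. Embed $X$ in a product $D=\prod_{i\in I}D_i$ of objects of the form $C_m(F)$ from Proposition 2.1. Each $(D_i)_n$ is a finite $G$-set with a fixed point. For $J\subset I$, let $X_J$ be the image of $X$ in $D_J=\prod_{i\in J}D_i$.

For each horn $\Lambda\subset\Delta^n$, write $\lambda$ for restriction to $\Lambda$. Softness gives a continuous equivariant map $r:X(\Lambda)\times D_n\to X_n$ with
$$\lambda r(h,d)=h,\qquad r(\lambda x,x)=x\quad(x\in X_n).\tag{2}$$
By compactness, the $i$th coordinate of $r(h,d)$ depends only on the coordinates of $h$ and $d$ in some finite set $\Sigma(i,\Lambda)\subset I$.

Call $J$ *admissible* if $\Sigma(i,\Lambda)\subset J$ for all $i\in J$ and all horns $\Lambda$. Unions and intersections of admissible sets are admissible. Every index lies in a countable admissible set.

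*Step 1. For admissible $J\subset J'$, the map $X_{J'}\to X_J$ has $\Phi$-open horn maps.*

First, $X\to X_J$ is a Kan fibration. Take $h\in X(\Lambda)$ and $y\in(X_J)_n$ with $h_J=\lambda y$, and choose $x\in X_n$ over $y$. Then $r(h,x)$ fills $h$ and has the same $J$-coordinates as $r(\lambda x,x)=x$.

The map $X\to X_J$ is onto on vertices, and the inclusion of a vertex in $\Lambda$ is anodyne. So $X(\Lambda)\to X_J(\Lambda)$ is onto. Hence $r$ descends to a continuous equivariant map
$$r_J:X_J(\Lambda)\times(D_J)_n\to(X_J)_n$$
that again satisfies (2).

Let $N=X_{J'}(\Lambda)\times_{X_J(\Lambda)}(X_J)_n$. The maps
$$x\mapsto(\lambda x,x_J,x_{J'\setminus J}),\qquad(h,y,d)\mapsto r_{J'}(h,(y,d))$$
exhibit $(X_{J'})_n$ as a retract of $N\times(D_{J'\setminus J})_n$ over $N$. As in Lemma 4.1, this proves Step 1. Taking $J=\emptyset$ shows that each $X_{J'}$ itself has $\Phi$-open horn maps.

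*Step 2. If $J$ and $C$ are admissible and $C$ is countable, then $X_{J\cup C}\to X_J$ is a fibration.*

By Step 1 and Proposition 4.3, $X_C\to X_{J\cap C}$ is a fibration. So is its pullback
$$P=X_J\times_{X_{J\cap C}}X_C\to X_J.$$
It remains to treat the closed inclusion $X_{J\cup C}\subset P$.

Suppose that $y\in P_n$ has a horn $\lambda y$ lying in $X_{J\cup C}$. By (2) for $r_J$ and $r_C$, the simplex $r_{J\cup C}(\lambda y,y)$ has the same $J$- and $C$-coordinates as $y$. So $y$ lies in $X_{J\cup C}$. The inclusion is thus an injective Kan fibration, and its image is a union of components.

By Lemma 3.3(a), $\pi_0P$ is a profinite $G$-set. The inclusion is therefore a pullback of a map $S\to\pi_0P$ of constant objects of $\hat{\mathcal S}_G$. Every map of constant objects is a fibration, because $\operatorname{Hom}_G(-,S)$ takes weak equivalences to bijections when $S$ is constant. This proves Step 2.

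Finally, write $I=\bigcup_{\alpha<\kappa}C_\alpha$ with each $C_\alpha$ countable and admissible, and put $J_\beta=\bigcup_{\alpha<\beta}C_\alpha$. At limit ordinals, $X_{J_\beta}=\lim_{\alpha<\beta}X_{J_\alpha}$ by compactness. So $X\to *$ is the limit of a transfinite tower of fibrations. ∎

**Proof of Theorem B.** By Lemmas 4.1 and 4.2(1), it remains to show that a map $f:X\to Y$ with soft horn maps and fibrant target is a fibration.

The horn maps of $X$ are soft, so $X$ is fibrant by Proposition 4.4. Factor $f=qj$, with $j:X\to Z$ a trivial cofibration and $q$ a fibration. Since $X$ and $Z$ are fibrant, there are a retraction $r_0:Z\to X$ and a homotopy $h$ from $jr_0$ to $1_Z$ relative to $X$.

The inclusion $\partial\Delta^n\times\Delta^1\cup\Delta^n\times\{0\}\subset\Delta^n\times\Delta^1$ is a finite composite of pushouts of horn inclusions. So $X^{\Delta^1}\to X\times_YY^{\Delta^1}$ has soft matching maps, and it is a trivial fibration by Lemma 4.2(2).

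We may therefore lift $qh$ to a homotopy that starts at $r_0$ and is constant on $X$. Its end $r_1$ satisfies $r_1j=1$ and $fr_1=q$. So $f$ is a retract of $q$. ∎

**Remark 4.5.** Let $G=1$, and let $X$ be metrizable with open surjective horn maps. By Theorem C and countability, $X$ is the limit of a sequence of lean Kan complexes $T_k$. Use mapping path spaces to replace this sequence by a tower of basic fibrations $T'_k$. By Theorem B, $X\to\lim T'_k$ is a weak equivalence between fibrant objects. Hence
$$\operatorname{Map}(S,X)\simeq\operatorname{holim}_k\operatorname{Map}(S,T_k)$$
naturally in the profinite set $S$. In condensed language, $X$ realizes to a light profinite anima. For nerves of groupoids this recovers [K, Theorem 3.19].

**Remark 4.6.** Metrizability cannot be dropped from the second criterion in Theorem B. Let $S$ be the one-point compactification of an uncountable discrete set. Then $\operatorname{cosk}_0S$ has open surjective horn maps. If they were soft, $S$ would be a retract of some $\{0,1\}^I$. This is impossible, since $S$ has uncountably many disjoint nonempty open sets.

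The topology of $\operatorname{Sub}(G)$ is also needed. For $G=\mathbb Z_p$, all fixed point spaces of $\operatorname{cosk}_0(G\sqcup *)$ are fibrant, but its horn maps in degree $1$ are not $\Phi$-open.

## 5. The explicit replacement

For a finite directed graph $E$, let $\Pi(E)$ be the free groupoid on $E$ and $\hat\Pi(E)$ its profinite completion. If $E'\subset E$ is a subgraph, every functor from $\Pi(E')$ to a finite group extends to $\Pi(E)$. So $\hat\Pi(E')$ is the closure of $\Pi(E')$ in $\hat\Pi(E)$.

The next lemma belongs to the theory of fixed points on profinite trees, due to Zalesskii and Melnikov (see [Ri, Chapter 4]). We give a direct proof.

**Lemma 5.1.** *If a finite group $H$ acts on a finite directed graph $E$, then $\hat\Pi(E)^H=\hat\Pi(E^H)$.*

*Proof.* One inclusion is clear. For the other, let $\gamma:x\to y$ be an $H$-fixed morphism. Let $N$ be a characteristic subgroup of finite index in $\pi_1(E,x)$, and let $(C,c)$ be the corresponding pointed covering of the component of $x$. The action of $H$ lifts to $C$ and fixes $c$.

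Lifting a path $w:x\to y$ from $c$ gives an endpoint $cw$. For each prime $\ell$ it also gives a chain $[w]_\ell\in C_1(C;\mathbb F_\ell)$ with boundary $cw-c$. Both depend only on the class of $w$ modulo the finite index subgroup $N^\ell[N,N]$. So they extend continuously and equivariantly to $\hat\Pi(E)(x,y)$.

As $N$ varies, the sets $\{\delta:c\delta=c\gamma\}$ form a neighbourhood basis of $\gamma$. So $\gamma\in\hat\Pi(E')$ if and only if, for every $N$, the vertices $c$ and $c\gamma$ are joined by a path lying over $E'$.

Let $P$ be a Sylow $p$-subgroup of $H$, and let $V$ be the vertex set of the component of $c$ in $C^P$. An edge with exactly one end in $V$ is not $P$-fixed, so its orbit has size divisible by $p$. The chain $[\gamma]_p$ is invariant. Hence the coefficients of $\partial[\gamma]_p=c\gamma-c$ on $V$ sum to zero, which forces $c\gamma\in V$. This holds for all $N$, so $\gamma\in\hat\Pi(E^P)$.

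By continuity, $[\gamma]_2$ is supported over $E^P$ for every Sylow subgroup $P$. These subgroups generate $H$, so it is supported over $E^H$. Its boundary is $c\gamma-c$, so $c$ and $c\gamma$ are equal or joined within its support. Thus $\gamma\in\hat\Pi(E^H)$. ∎

Recall that $\Gamma_nX$ is the free groupoid on a directed graph with vertices $X_0$ and edges $X_{n+1}\setminus s_0X_n$. The unit $X\to\bar W\Gamma X$, given by $x\mapsto([x],[d_0x],\dots)$, is a weak homotopy equivalence ([DK], [GJ, V.7]). The weak equivalence in the next lemma is the argument of [Qu] and [Q3], included for completeness.

**Lemma 5.2.** *For a degreewise finite simplicial set $X$, the map $X\to QX$ is a monomorphism and a weak equivalence. The space $QX$ is metrizable and has open surjective horn maps.*

*Proof.* The generator $[x]$ determines $x$ unless $x=s_0d_0x$. In that case $x$ is determined by $d_0x$. Injectivity follows by induction on the degree and the residual finiteness of free groups.

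For the rest we may assume that $X$ is connected. Let $A=\Gamma X(x,x)$, a simplicial group that is free of finite rank in each degree. Choose a morphism in $\Gamma_0X$ from $x$ to each vertex. This splits $\Gamma X$ as the product of $A$ and the indiscrete groupoid on $X_0$. Thus
$$QX\cong\bar W\hat A\times\operatorname{cosk}_0X_0,\qquad \bar W\hat A=\lim_U\bar W(A/U),$$
where $A/U$ runs over the degreewise finite quotient simplicial groups. In particular $QX$ is metrizable.

The map $X\to\bar WA$ is a weak homotopy equivalence. So $X$ and $\bar W\hat A$ both have profinite fundamental group $\widehat{\pi_0A}=\pi_0\hat A$. For a finite module $M$ there is a natural spectral sequence
$$E_1^{pq}=H^q(A_p;M)\Rightarrow H^{p+q}(\bar WA;M).$$
The colimit of these spectral sequences for the groups $A/U$ has $E_1^{pq}=H^q_{\rm cts}(\hat A_p;M)$ and converges to $H^*_{\rm cts}(\bar W\hat A;M)$. Free groups of finite rank are good in Serre's sense [Se, I.2.6], so the two $E_1$-terms agree. Hence $X\to\bar W\hat A$ is a weak equivalence, and so is $X\to QX$.

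Finally, $\bar W$ takes simplicial groups to Kan complexes and surjections to Kan fibrations [GJ, Chapter V]. Apply this to $\hat A\to A/U$. A horn map $\lambda$ of $\bar W\hat A$ then sends the set of simplices over $a\in\bar W(A/U)_n$ onto the set of horns over $\lambda a$. The former sets are a basis and the latter are open. So $\lambda$ is an open surjection, and the same follows for $QX$. ∎

**Proof of Theorem A.**

*(3).* Let $X$ be degreewise finite. In each degree, $G$ acts on $X$ and on $QX$ through a finite quotient. The $H$-fixed subgraph of the graph generating $\Gamma_nX$ is the graph generating $\Gamma_n(X^H)$. The functor $\bar W$ commutes with fixed points. So Lemma 5.1 gives $(QX)^H=Q(X^H)$.

By Lemma 5.2, $X\to QX$ is a monomorphism and a genuine equivalence. Also, each horn map of $QX$ is an open surjection on $H$-fixed points. For a given horn, these fixed point sets are locally constant as functions of $H\in\operatorname{Sub}(G)$. So the horn maps are $\Phi$-open, and $QX$ is fibrant by Theorem B.

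For general $X$, the map $X\to QX$ is the cofiltered limit of the maps $X/\rho\to Q(X/\rho)$. It is therefore a monomorphism and a genuine equivalence.

*(1).* Put $I=\mathcal R(X)$ and $D(\rho)=Q(X/\rho)$. Explicitly,
$$\mathbf RX=\int_{\rho\in I}D(\rho)^{N(I/\rho)},$$
with the topology of pointwise convergence. A map $f:X\to Y$ induces $f^*:\mathcal R(Y)\to\mathcal R(X)$ and maps $X/f^*\rho\to Y/\rho$. These make $\mathbf R$ a functor and $X\to QX\to\mathbf RX$ natural.

Each $D(\rho)$ is fibrant by (3). In a simplicial model category, the homotopy limit of a diagram of fibrant objects is fibrant [Hi, §18.5]. So $\mathbf RX$ is fibrant.

The map $QX=\lim_ID\to\operatorname{holim}_ID$ is injective because the nerves $N(I/\rho)$ are nonempty. Every finite chain in $I$ lies in a finite nonempty subset $F\subset I$ that is closed under intersection. So this map is the cofiltered limit, over all such $F$, of the maps
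$$\lim\nolimits_FD\to\operatorname{holim}_FD.$$

Each $F$ has a least element, so the constant weight $*$ on $F$ is representable. Hence $N(F/-)\to *$ is a weak equivalence of projectively cofibrant weights. As $D$ is objectwise fibrant, the displayed map is a genuine equivalence [Hi, §18.4]. So is its cofiltered limit $QX\to\mathbf RX$.

Together with (3), this proves the first sentence of (1). The second follows because $(-)^H$ preserves fibrations.

*(2).* Put $P=\mathbf RX\times_{\mathbf RY}(\mathbf RY)^{\Delta^1}$. By (1), the endpoint map $P\to\mathbf RY$ is a fibration and $X\to\mathbf RX\to P$ is a genuine equivalence. So $P\times_{\mathbf RY}Y\to Y$ is a fibration.

By Proposition 2.3, $P\times_{\mathbf RY}Y\to P$ is a genuine equivalence. By two-out-of-three, so is $X\to P\times_{\mathbf RY}Y$. This map is injective because $X\to\mathbf RX$ is. ∎

## References

[BHH] I. Barnea, Y. Harpaz, G. Horel, *Pro-categories in homotopy theory*, Algebr. Geom. Topol. 17 (2017), 567–643.

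[BM1] T. Blom, I. Moerdijk, *Simplicial model structures on pro-categories*, Algebr. Geom. Topol. 23 (2023); arXiv:2009.07539.

[BM2] T. Blom, I. Moerdijk, *Profinite completions of topological operads*, arXiv:2312.12567.

[C1] D. Clausen, *Duality and linearization for $p$-adic Lie groups*, arXiv:2506.18174.

[C2] D. Clausen, *Weil–Moore anima*, arXiv:2605.11950.

[DK] W. G. Dwyer, D. M. Kan, *Homotopy theory and simplicial groupoids*, Indag. Math. 46 (1984), 379–385.

[E] A. D. Elmendorf, *Systems of fixed point sets*, Trans. Amer. Math. Soc. 277 (1983), 275–284.

[GJ] P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[Ha] R. Haydon, *On a problem of Pełczyński: Milutin spaces, Dugundji spaces and AE(0-dim)*, Studia Math. 52 (1974), 23–31.

[Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[K] A. Kaminski, *Local structure of smooth $p$-adic analytic Artin stacks*, arXiv:2603.00733.

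[Ma] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.

[Mi] E. Michael, *Selected selection theorems*, Amer. Math. Monthly 63 (1956), 233–238.

[Mo] F. Morel, *Ensembles profinis simpliciaux et interprétation géométrique du foncteur $T$*, Bull. Soc. Math. France 124 (1996), 347–373.

[Q1] G. Quick, *Profinite homotopy theory*, Doc. Math. 13 (2008), 585–612.

[Q2] G. Quick, *Continuous group actions on profinite spaces*, J. Pure Appl. Algebra 215 (2011), 1024–1039.

[Q3] G. Quick, *Some remarks on profinite completion of spaces*, Adv. Stud. Pure Math. 63 (2012), 413–448; arXiv:1104.4659.

[Qu] D. G. Quillen, *An application of simplicial profinite groups*, Comment. Math. Helv. 44 (1969), 45–60.

[Re] D. L. Rector, *Homotopy theory of rigid profinite spaces I*, Pacific J. Math. 85 (1979), 413–445.

[Ri] L. Ribes, *Profinite Graphs and Groups*, Springer, 2017.

[RZ] L. Ribes, P. Zalesskii, *Profinite Groups*, Springer, 2000.

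[Se] J.-P. Serre, *Cohomologie galoisienne*, Lecture Notes in Math. 5, Springer, 1965.
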